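\documentclass[preprint,3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Toe}{\mathsf{T}}
\newcommand{\tr}{^{\rm T}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}
\begin{frontmatter}
\title{Hyperbolicity and convergence of the 1D shallow water moment equations as the number of moments tends to infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We prove that the frictionless one-dimensional shallow water moment equations converge to the vertically resolved hydrostatic equations as the number $N$ of moments tends to infinity. The moment equations are not regularized, and the data need only finite Sobolev regularity. The hypothesis is that the velocity profiles are monotone and satisfy Teshukov's stability condition, as all monotone profiles with nonvanishing curvature do. For all large $N$ the moment equations are then strictly hyperbolic, their solutions exist as long as the resolved flow stays regular and stable, and the error decays at a spectral rate. Conversely, if the initial profile is unstable at a single point, then for generic data the moment equations have no regular solution for any large $N$. The main step is the construction of an exact symmetrizer with bounds independent of $N$.
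\end{abstract}
\end{frontmatter}

\section{Introduction}

The shallow water moment equations (SWME) of Kowalski and Torrilhon \cite{KT} describe a thin layer of fluid by its height, its mean velocity and $N$ Legendre coefficients of the velocity profile. They are the Galerkin projection of a vertically resolved reference system, which in the frictionless case is Benney's system \cite{Benney}. The hierarchy is meant to approach the reference system as $N$ grows. Computations support this \cite{KT}, but to our knowledge no convergence theorem is available.

The main obstacle is that the SWME are not globally hyperbolic for $N\ge2$, and for larger $N$ hyperbolicity is lost arbitrarily close to constant profiles \cite{KR,K25}. This has motivated a series of hyperbolic regularizations \cite{KR,KP,K25,Bauerle,Zhou}, which discard nonlinear couplings between the moments at every order. For the original system, Careaga, Ersing, Koellermeier and Winters \cite{CEKW} showed that the total energy is a convex entropy and built entropy stable schemes on this fact. Because of the nonconservative products, however, the entropy Hessian does not symmetrize the system. The entropy therefore gives neither hyperbolicity nor control of the difference of two solutions.

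For the reference system, well-posedness depends on the velocity profile. Teshukov \cite{Te85,Te92} introduced a generalized hyperbolicity condition for monotone profiles and studied the Cauchy problem under it. The condition is the analogue of the Penrose criterion in plasma physics, and it holds for convex profiles \cite{CEGP}; see also \cite{DiM}. Between rigid walls, convex profiles lead to well-posedness in finite regularity \cite{Brenier,MW}, while unstable ones lead to ill-posedness \cite{Renardy}. Such results do not pass to a Galerkin truncation, since a truncated symmetrizer need not symmetrize the truncated system. This difficulty is analyzed for Fourier methods in \cite{DM}. Here it is severe: only the vertical variable is truncated, so any complex wave speed, however close to the real axis, produces unbounded growth rates. For the related multilayer approximation of stratified flows, convergence is proved in \cite{Adim} in the presence of horizontal diffusion.

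This work has two aims. The first is to show that the SWME inherit the stability of the resolved flow. Near any compact set of states satisfying Teshukov's condition, the SWME of all large orders are strictly hyperbolic and have a symmetrizer with bounds independent of $N$ (Theorem~\ref{thm:sym}). The second is to decide when the hierarchy converges. For stable flows of Sobolev regularity $s$ we prove convergence at the rate $N^{1-s}$, with no restriction on the amplitude, the Froude number or the length of the time interval (Theorem~\ref{thm:conv}). For unstable profiles we prove that the hierarchy generically has no regular solutions (Theorem~\ref{thm:div}).

The remaining sections are arranged as follows. Section~\ref{sec:cont} introduces the models and constructs symmetrizers for the reference system. Section~\ref{sec:hyp} turns them into exact symmetrizers for the SWME. Convergence and its failure are treated in Section~\ref{sec:conv}. Section~\ref{sec:ex} gives examples and Section~\ref{sec:concl} concludes.

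\section{Continuous stability analysis}\label{sec:cont}

Let $x\in\TT=\R/2\pi\mathbb{Z}$, let $b=b(x)$ be a smooth bathymetry, and let $\zeta\in[0,1]$ be the scaled vertical coordinate. A subscript $m$ denotes the mean over $\zeta$. The reference system for $W=(h,u)$, with $h=h(t,x)>0$ and $u=u(t,x,\zeta)$, is
\begin{equation}\label{eq:ref}
\partial_th+\partial_x(hu_m)=0,\qquad
\partial_tu+u\partial_xu+\omega\partial_\zeta u+g\partial_x(h+b)=0,\qquad
h\omega=-\int_0^\zeta\partial_x\big(h(u-u_m)\big).
\end{equation}
We call a pair $W=(h,U)$ of a height and a profile $U=U(\zeta)$ a \emph{state}. System \eqref{eq:ref} reads $\partial_tW+\cA(W)\partial_xW=(0,-g\partial_xb)$, where
\begin{equation}\label{eq:A}
\cA(W)(\eta,v)=\Big(U_m\eta+hv_m,\ \ Uv-U'\!\int_0^\zeta\!\Big[v-v_m+\frac\eta h(U-U_m)\Big]+g\eta\Big).
\end{equation}
Let $\phi_i$ be the shifted Legendre polynomials with $\phi_i(0)=1$. For $u=u_m+\sum_{i=1}^N\alpha_i\phi_i$, the SWME \cite{KT,CEKW} are
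\begin{equation}\label{eq:swme0}
\begin{gathered}
\partial_th+\partial_x(hu_m)=0,\qquad
\partial_t(hu_m)+\partial_x\Big(hu_m^2+h\sum_i\frac{\alpha_i^2}{2i+1}+\frac g2h^2\Big)=-gh\partial_xb,\\
\partial_t(h\alpha_i)+\partial_x\Big(2hu_m\alpha_i+h\sum_{j,k}A_{ijk}\alpha_j\alpha_k\Big)=u_m\partial_x(h\alpha_i)-\sum_{j,k}B_{ijk}\alpha_k\partial_x(h\alpha_j),
\end{gathered}
\end{equation}
with $A_{ijk}=(2i+1)\int_0^1\phi_i\phi_j\phi_k$ and $B_{ijk}=(2i+1)\int_0^1\phi_i'(\int_0^\zeta\phi_j)\phi_k$. Let $P_N$ be the $L^2(0,1)$ projection onto the polynomials $\PP_N$ of degree at most $N$, acting as the identity on the height. Since $-(2i+1)\int_0^1\phi_i(\int_0^\zeta\phi_j)\phi_k'=A_{ijk}+B_{ijk}$, system \eqref{eq:swme0} is equivalent, for classical solutions, to
\begin{equation}\label{eq:swme}
\partial_tW^N+A_N(W^N)\partial_xW^N=(0,-g\partial_xb),\qquad A_N(W)=P_N\cA(W)\big|_{\R\times\PP_N}.
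\end{equation}

The dispersion function of a state is
\[
\Delta(z)=1-gh\int_0^1\frac{\dd\zeta}{(U(\zeta)-z)^2},\qquad z\in\mathbb{C}\setminus U([0,1]).
\]

\begin{definition}
A state is \emph{unstable} if $\Delta$ has a non-real zero. A state with $U\in C^3[0,1]$ is \emph{stable} if it is not unstable, $U'\neq0$ on $[0,1]$, and $\Delta(c+i0)\neq0$ for all $c$ strictly between $U(0)$ and $U(1)$.
\end{definition}

By the argument principle, stability is Teshukov's condition, see \cite[Section 2]{CEGP}. We first simplify $\cA$ by measuring velocity perturbations at fixed physical height.

\begin{lemma}\label{lem:theta}
Let $\Theta_0(\eta,v)=(\eta/h,\ v-\zeta U'\eta/h)$. Then
\begin{equation}\label{eq:normal}
\Theta_0\cA(W)\Theta_0^{-1}(\eta,v)=\Big(U(1)\eta+v_m,\ \ Uv-U'\!\int_0^\zeta v+gh\eta\Big).
\end{equation}
If $U\in\PP_N$, then $\Theta_0$ commutes with $P_N$.
\end{lemma}
\begin{proof}
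Apply \eqref{eq:A} to $(h\eta,v+\zeta U'\eta)$ and put $d=U(1)\eta+v_m$. The first component is $hd$, and the integral equals $\int_0^\zeta v+\zeta U\eta-\zeta d$. The second component is thus $Uv-U'\int_0^\zeta v+gh\eta+\zeta U'd$, and $\Theta_0$ removes its last term. The final claim holds because $\zeta U'\in\PP_N$.
\end{proof}

For a monotone profile let $\kappa=U(1)-U(0)$, and let $\Theta$ be $\Theta_0$ followed by multiplication of the first component by $\kappa$. Then $\Theta\cA\Theta^{-1}=U(0)+\kappa A$. Here $A$ is the operator \eqref{eq:normal} with $U$ replaced by $(U-U(0))/\kappa$ and $gh$ by $G=gh/\kappa^2$. This replacement changes $\Delta$ only by an affine substitution in $z$. \emph{Up to the statement of Theorem~\ref{thm:sym} we work with $A$, so that $U(0)=0$, $U(1)=1$ and $U'>0$.}

\begin{lemma}\label{lem:delta}
The stable states form an open subset of $(0,\infty)\times C^3$. For such a state, $\Delta$ has exactly two zeros $c_-<0$ and $c_+>1$, and both are simple. Moreover, $|\Delta|$ is bounded below near $[0,1]$, locally uniformly in the state.
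\end{lemma}
\begin{proof}
With $f=(U^{-1})'\in C^2$, integration by parts gives
\begin{equation}\label{eq:delta}
\Delta(z)=1+G\Big(\frac{f(0)}{z}+\frac{f(1)}{1-z}-\int_0^1\frac{f'(c)}{c-z}\dd c\Big).
\end{equation}
The integral is continuous on $\operatorname{Im}z\ge0$ except for logarithmic singularities at $0$ and $1$, where the poles dominate. Hence $\Delta$, as a map into the Riemann sphere, is jointly continuous in the state and in $z$ on the closed upper half plane, with $\Delta(\infty)=1$. On each of the half lines $z<0$ and $z>1$ it runs between $1$ and $-\infty$ with nonvanishing derivative. Simple real zeros stay real under perturbation, since $\Delta(\bar z)=\overline{\Delta(z)}$. All claims follow.
\end{proof}

We now fix a compact set $\cK$ of stable states, and $\delta>0$ so small that Lemma~\ref{lem:delta} holds uniformly on the closed $\delta$-neighborhood $\cK_\delta$ of $\cK$ in $(0,\infty)\times C^3$. In Sections~\ref{sec:cont} and \ref{sec:hyp} we consider smooth states in $\cK_\delta$. Constants may depend on $\cK$ and on a bound for $\|U\|_{C^k}$, where $k$ depends only on the estimate in question. They never depend on $N$. A quantity $Y(W)$ with values in a Fr\'echet space is called \emph{controlled} if each seminorm satisfies
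\[
\|Y\|\le C,\qquad\|\dot Y\|\le C\big(|\dot h|+\|\dot U\|_{C^k}\big),
\]
where the dot is the derivative along a smooth curve of states. Continuous multilinear operations preserve this property. In these two sections, $Y=O(\varepsilon)$ means that $Y/\varepsilon$ is controlled.

\subsection{Matrix form of the system}

Put $w=\zeta(1-\zeta)$. For $V=(\eta,v)$ we use the norms
\[
|V|^2=\eta^2+v_m^2+\int_0^1w\,v'^2,\qquad|V|_*^2=\eta^2+\int_0^1v^2,
\]
and write $(\cdot,\cdot)$ for the inner product of the first. A function $p(\zeta)$ acts on $V$ by $\langle p,V\rangle=p(1)\eta+\int_0^1p'v$. Let $L_n=(-1)^n\sqrt{2n+1}\,\phi_n$, which satisfies $-(wL_n')'=n(n+1)L_n$, and define
\[
e_0=1,\qquad e_1=\zeta-1,\qquad e_{n+1}=\sqrt{n(n+1)}\int_1^\zeta L_n=-\frac{wL_n'}{\sqrt{n(n+1)}}\quad(n\ge1).
\]
The coordinates $y_j=\langle e_j,V\rangle$ satisfy $|V|=|y|_{\ell^2}$ and $|V|_*\simeq|\Lambda^{-1}y|_{\ell^2}$, where $\Lambda=\operatorname{diag}(1+j)$. The projection $P_N$ keeps the first $M=N+2$ coordinates. We identify a function $p=\sum p_je_j$ with its coefficient sequence. The $e_j$ with $j\ge2$ are an orthonormal basis of $L^2(\dd\zeta/w)$, so
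\begin{equation}\label{eq:dualnorm}
|p|^2:=\sum_jp_j^2=p(1)^2+(p(1)-p(0))^2+\int_0^1\frac{(p-p_{\rm lin})^2}{w},
\end{equation}
where $p_{\rm lin}$ is the affine interpolant of $p$ at $0$ and $1$. Smooth functions have rapidly decreasing coefficients.

Let $B$ be the transpose of $A$, acting on functions $p$. In coordinates $A=B\tr$, and the truncation of $A$ is $B_M\tr$, where $X_M$ denotes the leading $M\times M$ block of a matrix $X$. From \eqref{eq:normal},
\begin{equation}\label{eq:B}
(Bp)(1)=p(1)+G\int_0^1p',\qquad(Bp)'=Up'+Zp,\qquad Zp:=p(1)+\int_1^\zeta U'p'.
\end{equation}
The inverse of $Z$ is obtained by replacing $U'$ with $1/U'$. For $q=Zp$, \eqref{eq:B} gives $(ZBp)'=(Uq)'$. Hence $\widetilde B=ZBZ^{-1}$ is a rank-one perturbation of a multiplication:
\begin{equation}\label{eq:Bt}
\widetilde Bq=Uq+\ell(q)e_0,\qquad\ell(q)=G\int_0^1\frac{q'}{U'}=G\Big[\frac q{U'}\Big]_0^1+\int_0^1\gamma q,\qquad\gamma=\frac{GU''}{U'^2}.
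\end{equation}
This is the dual form of the Vlasov formulation of Benney's system \cite{Zakharov,CEGP}. For $r_z=1/(U-z)$ we find
\begin{equation}\label{eq:rz}
\ell(r_z)=\Delta(z)-1,\qquad\widetilde Br_z=zr_z+\Delta(z)e_0.
\end{equation}

We need three classes of matrices $(X_{ij})_{i,j\ge0}$. The classes $\cC\subset\cB$ are defined by the finiteness, for all $r$, of the seminorms
\[
\cC:\ \ \sup_{i,j}(1+i+j)^r|X_{ij}|,\qquad\qquad\cB:\ \ \sup_{i,j}(1+i+j)(1+|i-j|)^r|X_{ij}|.
\]
By Schur's test, $\Lambda X$ is bounded on $\ell^2$ for $X\in\cB$. For $a\in C^\infty[0,1]$ let $\Toe(a)=(a_{i-j})$ be the Toeplitz matrix of the Fourier coefficients of $a(\cos^2(\theta/2))$. Every real, even, rapidly decreasing sequence arises in this way. The class $\cT$ consists of the matrices $\Toe(a)+X$ with $X\in\cB$, and $a$ is called their \emph{symbol}.

\begin{lemma}\label{lem:alg}
The class $\cT$ is closed under products and transposition. Symbols multiply and are unchanged by transposition. Multiplication by $a\in C^\infty[0,1]$ belongs to $\cT$, has symbol $a$ and depends continuously on $a$. The matrices $Z$, $Z^{-1}$ and $B$ are controlled in $\cT$, with symbols $U'$, $1/U'$ and $U$.
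\end{lemma}

The proof is given in \ref{app}.

\subsection{Symmetrizers of the reference system}

A symmetric matrix $\Sigma$ symmetrizes $A$ if $B\Sigma=\Sigma B\tr$. The next lemma shows that the symbol of $\Sigma$ can be prescribed freely.

\begin{lemma}\label{lem:family}
There is a linear map $\mu\mapsto\Sigma[\mu]$ from $C^\infty[0,1]$ to the symmetric matrices in $\cT$ such that $\Sigma[\mu]$ has symbol $\mu$ and $B\Sigma[\mu]=\Sigma[\mu]B\tr$. If $\mu$ is controlled, so is $\Sigma[\mu]$.
\end{lemma}
\begin{proof}
Let $a=\mu U'^2$. Let $D_a$ be the symmetric matrix with entries $\int_0^1ae_ie_j/w$ for $i,j\ge2$, and zero otherwise. Multiplication by $a$ preserves $L^2(\dd\zeta/w)$, so it differs from $D_a$ by an element of $\cC$, and $UD_a=D_{Ua}$. By \eqref{eq:Bt}, $\ell$ is represented on $L^2(\dd\zeta/w)$ by the function $w\gamma$. Therefore
\begin{equation}\label{eq:Da}
\widetilde BD_a-D_a\widetilde B\tr=e_0\sigma\tr-\sigma e_0\tr,\qquad\sigma=aw\gamma .
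\end{equation}
Extend $\sigma\circ U^{-1}$ from $[0,1]$ to an almost analytic function $\tilde\sigma$ by a fixed continuous linear operator \cite[Chapter 8]{DS}. Thus $|\bar\partial\tilde\sigma(z)|\le C_r|\operatorname{Im}z|^r$ for all $r$. We may require that $\tilde\sigma(\bar z)=\overline{\tilde\sigma(z)}$ and that $\tilde\sigma$ is supported in a fixed neighborhood of $[0,1]$ on which $|\Delta|$ is bounded below. Define the real symmetric matrix
\[
K=\frac1\pi\int_{\mathbb{C}}\frac{\bar\partial\tilde\sigma(z)}{\Delta(z)}\,r_zr_z\tr\dd^2z .
\]
Each $\cC$-seminorm of $r_zr_z\tr/\Delta(z)$, and of its derivative in the state, is bounded by a power of $1/|\operatorname{Im}z|$. So $K$ is controlled in $\cC$. The Cauchy--Pompeiu formula gives $\pi^{-1}\int\bar\partial\tilde\sigma\,r_z\dd^2z=\sigma$. By \eqref{eq:rz}, $K$ therefore satisfies the same identity \eqref{eq:Da} as $D_a$. We set $\Sigma[\mu]=Z^{-1}(D_a-K)Z^{-\rm T}$.
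\end{proof}

\begin{lemma}\label{lem:pos}
There is a controlled symmetric $\Sigma^+\in\cT$ with symbol $1$ such that $B\Sigma^+=\Sigma^+B\tr$ and $\Sigma^+\ge C^{-1}I$.
\end{lemma}
\begin{proof}
We first determine the eigenvectors of $\widetilde B\tr$ in complex $\ell^2$; this step needs only $U\in C^3$. Let $\widetilde B\tr y=cy$ with $y\neq0$, and regard $y$ as a linear functional on functions. By \eqref{eq:rz},
\[
(c-z)\,y(r_z)=\Delta(z)\,y(e_0).
\]
The span of the $r_z$ is dense, since its closure contains all polynomials in $U$. So $y(e_0)\ne0$, and we normalize $y(e_0)=1$. This determines $y$ from $c$. If $c\in[0,1]$, we obtain $|\Delta(c+i\varepsilon)|\le C|\varepsilon r_{c+i\varepsilon}|$. By \eqref{eq:dualnorm}, as $\varepsilon\to0$ the right-hand side tends to zero for $0<c<1$, and is at most $C|\log\varepsilon|^{1/2}$ for $c\in\{0,1\}$. The first case contradicts stability and the second contradicts \eqref{eq:delta}. Hence $c\notin[0,1]$, and letting $z\to c$ gives $c=c_\pm$. The eigenvectors are $y_\pm(q)=-\ell(r_{c_\pm}q)$, and $y_\pm(r_{c_\pm})=-\Delta'(c_\pm)\ne0$.

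Now take $\mu=1$ in the previous proof and put
\[
\widetilde\Sigma=D_a-K+\lambda\big(r_{c_-}r_{c_-}\tr+r_{c_+}r_{c_+}\tr\big),\qquad\Sigma^+=Z^{-1}\widetilde\Sigma Z^{-\rm T},
\]
with a constant $\lambda$ so large that $y_\pm\tr\widetilde\Sigma y_\pm\ge1$. Then $\widetilde B\widetilde\Sigma=\widetilde\Sigma\widetilde B\tr$, and $\widetilde\Sigma$ is the sum of a uniformly positive and a compact operator. Its kernel is finite-dimensional and invariant under $\widetilde B\tr$. The kernel contains neither $y_-$ nor $y_+$, so it is trivial and $\widetilde\Sigma$ is invertible.

We use Pontryagin's theorem \cite[Chapter IX]{Bognar} in the following form. If $\widetilde\Sigma$ is bounded, self-adjoint and invertible, its negative spectral subspace has finite nonzero dimension, and $X$ is bounded with $\widetilde\Sigma X$ self-adjoint, then $X$ has an eigenvector $y$ with $\bar y\tr\widetilde\Sigma y\le0$. As $X=\widetilde B\tr$ has no such eigenvector, $\widetilde\Sigma$ is positive definite.

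To see that the lower bound is uniform, take a sequence of states in $\cK_\delta$ that is bounded in $C^k$ with $k$ large. Along a subsequence, the states converge in $C^3$ to a stable state, and $K$ converges in the Hilbert--Schmidt norm. Then $\widetilde B$, $\widetilde\Sigma$ and $y_\pm$ converge in norm, and the preceding argument applies to their limits.
\end{proof}

\section{Hyperbolicity of the moment system}\label{sec:hyp}

For a symmetric $M\times M$ matrix $Y$ define the defect $\cD(Y)=B_MY-YB_M\tr$. We seek a positive definite $Y$ whose defect is exactly zero. The defect of $\Sigma^+_M$ is concentrated on the highest moments. We first reduce it to size $N^{-10}$. We then show that the wave speeds are at least of order $N^{-3}$ apart, which allows us to remove it.

\subsection{Correction of the truncation error}

Counted from the highest moment, $B_M$ is close to $\Toe(U)$. The following lemma solves the corresponding model problem. It uses the division that underlies the classical B\'ezout matrix.

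\begin{lemma}\label{lem:corner}
For every antisymmetric $E\in\cC$ there are $\mu\in C^\infty[0,1]$ and a symmetric $X\in\cC$, both linear in $E$, such that
\[
[\Toe(U),\Toe(\mu)+X]=E .
\]
If $E$ is controlled, so are $\mu$ and $X$.
\end{lemma}
\begin{proof}
Identify a bounded matrix $Y$ with the distribution $\sum Y_{ij}z_1^iz_2^j$ on the torus $|z_1|=|z_2|=1$. Let $P_+$ be the projection onto nonnegative frequencies. The class $\cC$ corresponds to the smooth functions in its range. Put $t_j=(2+z_j+z_j^{-1})/4$. The commutator $[\Toe(U),Y]$ corresponds to $P_+[(U(t_1)-U(t_2))Y]$, and
\[
U(t_1)-U(t_2)=R\,\frac{(z_2-z_1)(1-z_1z_2)}{4z_1z_2},\qquad R=\int_0^1U'\big(t_2+\tau(t_1-t_2)\big)\dd\tau\ge C^{-1}.
\]
By the Lax--Milgram lemma, $P_+(RQ)=E$ has a unique solution $Q\in P_+L^2$. By uniqueness, $Q$ is a real antisymmetric matrix. Since $P_+$ commutes with translations of the torus, difference quotients give $\|Q\|_{H^r}\le C\|E\|_{H^r}$ for all $r$. The same estimate applies to $P_+(R\dot Q)=\dot E-P_+(\dot RQ)$, so $Q$ is controlled in $\cC$.

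The quotient $(z_1^iz_2^j-z_1^jz_2^i)/(z_2-z_1)$ is a symmetric sum of $|i-j|$ monomials of degree $i+j-1$, up to sign. Hence $H=4z_1z_2Q/(z_2-z_1)$ is symmetric and controlled in $\cC$. Extend $H_{ij}$ by zero to negative indices, and put $Y_{ij}=\sum_{l\ge0}H_{i-l,j-l}$. Then $(1-z_1z_2)Y=H$, so $[\Toe(U),Y]=P_+(RQ)=E$. Finally, $Y=\Toe(\mu)+X$ with $\mu_d=\sum_lH_{l+d,l}$ and $X_{ij}=-\sum_{l\ge1}H_{i+l,j+l}$.
\end{proof}

\begin{lemma}\label{lem:approx}
There is a symmetric $M\times M$ matrix $Y$ with $Y=\Sigma^+_M+O(N^{-1})$ and $\cD(Y)=O(N^{-10})$ in the operator norm.
\end{lemma}
\begin{proof}
For an infinite matrix $X$, let $X^\sharp$ be the $M\times M$ matrix with entries $X_{M-1-i,M-1-j}$. We write $O_\cC(\varepsilon)$ for a matrix $X^\sharp$ with $X=O(\varepsilon)$ in $\cC$. Let $F,F'\in\cT$ have symbols $a,a'$, let $X\in\cC$, and let all three be controlled. We claim that
\begin{align}
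F_MX^\sharp&=(\Toe(a)X)^\sharp+O_\cC(M^{-1}),\label{eq:c1}\\
(FF')_M-F_MF'_M&=\big(\Toe(aa')-\Toe(a)\Toe(a')\big)^\sharp+O_\cC(M^{-1}).\label{eq:c2}
\end{align}
In reversed indices, the left-hand side of \eqref{eq:c1} is $\sum_{l<M}F_{M-1-i,M-1-l}X_{lj}$. The entry of $F$ differs from $a_{i-l}$ by at most $C_r(M-l)^{-1}(1+|i-l|)^{-r}$, and $(M-l)^{-1}\le(1+l)/M$. The missing terms with $l\ge M$ are negligible because $X\in\cC$. The left-hand side of \eqref{eq:c2} is $\sum_{l\ge0}F_{M-1-i,M+l}F'_{M+l,M-1-j}$. Its first factor differs from $a_{i+l+1}$ by at most $C_rM^{-1}(1+i+l)^{-r}$, and likewise for the second. The sum $\sum_{l\ge0}a_{i+l+1}a'_{j+l+1}$ is the $(i,j)$ entry of $\Toe(aa')-\Toe(a)\Toe(a')$. The errors are bilinear, so their derivatives in the state obey the same bounds. This proves the claim.

Apply \eqref{eq:c2} to both sides of $B\Sigma[\mu]=\Sigma[\mu]B\tr$, and use \eqref{eq:c1} and its transpose. For controlled $\mu$ and symmetric $X$ this gives
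\begin{equation}\label{eq:c3}
\cD\big(\Sigma[\mu]_M+X^\sharp\big)=[\Toe(U),\Toe(\mu)+X]^\sharp+O_\cC(M^{-1}).
\end{equation}
In the same way $Y_1=\Sigma^+_M$ satisfies $\cD(Y_1)=O_\cC(M^{-1})$, because $\Toe(1)=I$. Suppose that $\cD(Y_j)=-M^{-j}E^\sharp$ with $E$ antisymmetric and controlled in $\cC$. Take $\mu$ and $X$ from Lemma~\ref{lem:corner} and set $Y_{j+1}=Y_j+M^{-j}(\Sigma[\mu]_M+X^\sharp)$. By \eqref{eq:c3}, $\cD(Y_{j+1})=O_\cC(M^{-j-1})$. We take $Y=Y_{10}$.
\end{proof}

\subsection{Separation of the wave speeds}

The next lemma excludes two-dimensional spaces of approximate eigenvectors. It uses only the monotonicity of $U$.

\begin{lemma}\label{lem:gap}
For all large $N$ and all $c$ in a fixed bounded real interval, there is a hyperplane $H_c\subset\PP_{N+1}$ such that
\[
|p|\le CN^3|(B_M-c)p|\qquad\text{for }p\in H_c .
\]
\end{lemma}
\begin{proof}
Let $\|\cdot\|$ be the norm of $L^2(0,1)$. Put $\chi=p'$, $q=Zp$ and $F=(U-c)\chi+q$. By \eqref{eq:B}, the derivative of $(B_M-c)p$ is $P_NF$, so $\|P_NF\|\le CN|(B_M-c)p|$. Also $|p|\le C(\|\chi\|+\|q\|)$. It is therefore enough to prove
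\begin{equation}\label{eq:gap}
\|\chi\|+\|q\|\le CN^2\|P_NF\| .
\end{equation}
We use the bound $\|f-P_Nf\|\le N^{-1}\|w^{1/2}f'\|$. Since $\|\chi\|_\infty\le(N+1)\|\chi\|$ for $\chi\in\PP_N$, an interval of length $(N+1)^{-2}/2$ carries at most half of $\|\chi\|^2$. Hence
\begin{equation}\label{eq:inv}
\|\chi\|\le CN^{2\nu}\big\||\zeta-\zeta_0|^\nu\chi\big\|,\qquad\zeta_0\in[0,1],\quad\nu\in\{\tfrac12,1\}.
\end{equation}

\emph{Case $0\le c\le1$.} We take $H_c=\PP_N$. Write $U-c=(\zeta-\zeta_c)R$, where $C^{-1}\le R\le C$. We have $U'F=((U-c)q)'$, and $(U-c)q$ vanishes at $\zeta_c$. Hardy's inequality gives $\|q\|\le C\|F\|$, and then $\|(\zeta-\zeta_c)\chi\|\le C\|F\|$. Now split
\[
F/R=\big[(\zeta-\zeta_c)\chi+p\big]+f,\qquad f=q/R-p,\qquad f'=(U'/R-1)\chi+(1/R)'q .
\]
The bracket lies in $\PP_N$. Since $|U'/R-1|\le C|\zeta-\zeta_c|$, we have $\|f'\|\le C\|F\|$. Thus
\[
\int_0^1\frac{F^2}R=\int_0^1(P_NF)\frac FR+\int_0^1F\,(f-P_Nf)\le C\|P_NF\|\,\|F\|+\frac CN\|F\|^2 .
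\]
For large $N$ this yields $\|F\|\le C\|P_NF\|$, and \eqref{eq:gap} follows from \eqref{eq:inv}.

\emph{Case $c<0$.} We take $H_c=\{p:q(0)=0\}$ and test with $\psi=\chi+\beta U'q$. Using $q'=U'\chi$, we compute
\[
\int_0^1F\psi=\int_0^1|U-c|\chi^2+\frac12\int_0^1\Big(\beta U'-\Big(\frac1{U'}\Big)'\Big)q^2+\frac12\Big(\frac1{U'(1)}+\beta(1-c)\Big)q(1)^2 .
\]
For a large constant $\beta$ this is at least $\Gamma^2:=\int_0^1|U-c|\chi^2+\|q\|^2$. Since $w\le\zeta\le C|U-c|$, we have $\|\psi-P_N\psi\|\le C\Gamma/N$, and \eqref{eq:inv} gives $\|\chi\|+\|\psi\|\le CN\Gamma$. Also $\|F\|\le C\Gamma$. Hence $\Gamma^2\le CN\Gamma\|P_NF\|+C\Gamma^2/N$, which implies \eqref{eq:gap} for large $N$.

\emph{Case $c>1$.} The same argument applies with $H_c=\{p:q(1)=0\}$ and $\psi=-\chi+\beta U'q$. The boundary term is now $\frac12(1/U'(0)+\beta c)q(0)^2\ge0$.
\end{proof}

\subsection{A symmetrizer with uniform bounds}

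We return to the original variables and combine the preceding lemmas.

\begin{theorem}\label{thm:sym}
There is an absolute integer $k_0$ with the following property. Let $\cK$ be a compact set of stable states and let $\rho>0$. There are $N_0$ and $C$ such that, for $N\ge N_0$ and all $W=(h,U)\in\cK_\delta$ with $U\in\PP_N$ and $\|U\|_{C^{k_0}}\le\rho$, the matrix $A_N(W)$ has $N+2$ distinct real eigenvalues. Moreover, there is an operator $S_N(W)$ on $\R\times\PP_N$ such that $S_N$ and $S_NA_N$ are symmetric for $(\cdot,\cdot)$, and
\begin{equation}\label{eq:S}
C^{-1}I\le S_N\le CI,\qquad\|\dot S_N\|\le C\big(|\dot h|+\|\dot U\|_{C^{k_0}}\big),\qquad\big|\big((S_N-I)V,V'\big)\big|\le C|V|_*|V'| .
\end{equation}
\end{theorem}
\begin{proof}
Only finitely many estimates are used, so they involve at most $k_0$ derivatives of $U$ for some absolute $k_0\ge3$. Take $Y$ from Lemma~\ref{lem:approx} and put $E=\cD(Y)$. By Lemma~\ref{lem:pos}, $C^{-1}I\le Y\le CI$ for large $N$. The matrix $Y^{-1/2}B_MY^{1/2}$ has the antisymmetric part $\frac12Y^{-1/2}EY^{-1/2}$, of norm at most $CN^{-10}$.

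Suppose that its symmetric part has two eigenvalues $c$ and $c'$, counted with multiplicity. Then $|(B_M-c)p|\le C(|c-c'|+N^{-10})|p|$ on a two-dimensional space. This space meets $H_c$ nontrivially, so Lemma~\ref{lem:gap} gives $|c-c'|\ge3d$ with $d=C^{-1}N^{-3}$. Draw a circle of radius $d$ around each of these eigenvalues. By a Neumann series, the resolvent of $B_M$ is bounded by $CN^3$ on the circles, and each circle encloses exactly one eigenvalue $c_j$ of $B_M$. As $B_M$ is real, so is $c_j$. This proves strict hyperbolicity.

Let $\Pi_j$ be the spectral projection for $c_j$. For a variation of the state of unit size, the contour integral for $\Pi_j$ and the formula $\dot c_j=\operatorname{tr}(\Pi_j\dot B_M)$ give
\[
\|\Pi_j\|\le C,\qquad\|\dot\Pi_j\|\le CN^3,\qquad|\dot c_j|\le C .
\]
The symmetric matrix $\Sigma=\sum_j\Pi_jY\Pi_j\tr$ has zero defect, and
\[
Y-\Sigma=\sum_{i\ne j}\frac{\Pi_iE\,\Pi_j\tr}{c_i-c_j}.
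\]
Each of these fewer than $M^2$ terms has norm at most $CN^{-7}$ and derivative at most $CN^{-4}$. Hence $\Sigma=\Sigma^+_M+O(N^{-1})$. Since $\Sigma^+-I\in\cB$, we also obtain $\|\Lambda(\Sigma-I)\|\le C$.

Finally, we set $S_N=\Theta\tr\Sigma\Theta$. By Lemma~\ref{lem:theta}, $\Theta A_N\Theta^{-1}=U(0)+\kappa B_M\tr$, so $S_NA_N$ is symmetric. The bounds \eqref{eq:S} hold for $\Sigma$. They pass to $S_N$ because $\Theta^{-1}$ is bounded and $\Theta V=V+\eta V_0$, where $V_0=(\kappa/h-1,-\zeta U'/h)$ has $\Lambda V_0$ controlled in $\ell^2$.
\end{proof}

\section{Convergence of the moment hierarchy}\label{sec:conv}

Let $\cL=-\partial_\zeta w\partial_\zeta$. Under the substitution $\zeta=\cos^2(\theta/2)$, functions of $\zeta$ become zonal functions on the sphere $\mathbb{S}^2$, and $\cL$ becomes minus the Laplacian. With $\nabla$ the covariant derivative on $\mathbb{S}^2$, the vertical transport takes the form
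\begin{equation}\label{eq:Phi}
\omega\partial_\zeta u=\nabla\Phi\cdot\nabla u,\qquad\Phi=h^{-1}\cL^{-1}\partial_x\big(h(u-u_m)\big).
\end{equation}
For $u=\sum\hat u_{kn}e^{ikx}L_n$ and an integer $s\ge0$, we define the space $\cH^s$ by the norm
\[
\|W\|_s^2=\|h\|_{H^s(\TT)}^2+\sum_{k,n}(1+n)^2(1+|k|+n)^{2s}|\hat u_{kn}|^2 .
\]
It is equivalent to the norm of $(h,u,\nabla u)$ in $H^s(\TT\times\mathbb{S}^2)$, and $\|W\|_0^2\simeq\int_\TT|W|^2\dd x$. Functions that are smooth on $\TT\times[0,1]$ belong to every $\cH^s$. From now on $s\ge s_0:=2k_0+20$. By Markov's inequality, $\|\cdot\|_{s-2}$ then controls the $C^{k_0}$ norm in $\zeta$, uniformly in $x$.

\subsection{Stable profiles}

Fix $\cK$ and $\rho$. A solution $W^N\in C([0,T];\cH^s)$ of \eqref{eq:swme} is called \emph{admissible} if its states lie in $\cK_\delta$, $\|W^N\|_{s-1}\le\rho$, and $N$ is large enough for Theorem~\ref{thm:sym}. The equation then bounds $\|\partial_tW^N\|_{s-2}$. We begin with the linearized problem.

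\begin{lemma}\label{lem:lin}
Let $W^N$ be admissible, and let $\tilde\omega$ vanish at $\zeta=0,1$ and satisfy $|\partial_\zeta\tilde\omega|\le C$. If $V=(\eta,v)$ takes values in $\R\times\PP_N$ and solves
\[
\partial_tV+A_N(W^N)\partial_xV+\big(0,P_N(\tilde\omega\partial_\zeta v)\big)=f,
\]
then $\frac{\rm d}{{\rm d}t}\int_\TT(S_N(W^N)V,V)\dd x\le C(\|V\|_0^2+\|f\|_0^2)$, with $C$ independent of $N$.
\end{lemma}
\begin{proof}
The projection $P_N$ is orthogonal for $(\cdot,\cdot)$. By \eqref{eq:A}, $A_N$ and $\partial_xA_N$ are thus bounded for the norm $|\cdot|$. By \eqref{eq:S}, so is $\partial_tS_N+\partial_x(S_NA_N)$. It remains to treat $V'=(0,P_N(\tilde\omega v'))$. As $|\tilde\omega|\le Cw$, we have $|V'|_*\le C|V|$, and the last bound in \eqref{eq:S} gives $|((S_N-I)V',V)|\le C|V|^2$. Moreover,
\[
(V',V)=v_m\int_0^1\tilde\omega v'+\frac12\int_0^1(w\tilde\omega'-w'\tilde\omega)v'^2,
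\]
which is also at most $C|V|^2$ in absolute value.
\end{proof}

\begin{lemma}\label{lem:high}
An admissible solution satisfies $\|W^N(t)\|_s\le Ce^{Ct}(1+\|W^N(0)\|_s)$, with $C$ independent of $N$.
\end{lemma}
\begin{proof}
We drop the superscript $N$. The quantity
\[
\mathcal{E}=\|W\|_0^2+\|\cL^{(s+1)/2}u\|_{L^2}^2+\int_\TT\big(S_N(W)\partial_x^sW,\partial_x^sW\big)\dd x
\]
is equivalent to $\|W\|_s^2$, uniformly in $N$. We show that $\mathcal{E}'\le C(1+\mathcal{E})$; for fixed $N$ the computation is justified by the usual mollification in $x$. The first term of $\mathcal{E}$ has a bounded derivative. By \eqref{eq:Phi} and elliptic regularity on $\mathbb{S}^2$, the functions
\begin{equation}\label{eq:good}
\partial_x^jh\ \ (j\le s),\qquad\partial_x^j\nabla^iu\ \ (i+j\le s+1,\ j\le s),\qquad\partial_x^j\nabla^i\Phi\ \ (i+j\le s+2,\ j\le s-1)
\end{equation}
have $L^2$ norm at most $C(1+\|W\|_s)$. The same bound holds for the products below. Indeed, all their factors but one carry at most $s/2+3$ derivatives, and are bounded in $L^\infty$ in terms of $\rho$.

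Let $D=\cL^{(s+1)/2}$ for odd $s$ and $D=\nabla\cL^{s/2}$ for even $s$. The operator $D^*D=\cL^{s+1}$ commutes with $P_N$ and annihilates functions of $x$ alone. Hence
\[
\frac12\frac{\rm d}{{\rm d}t}\|Du\|_{L^2}^2=-\big\langle D(u\partial_xu+\nabla\Phi\cdot\nabla u),Du\big\rangle_{L^2}.
\]
The leading term $(u\partial_x+\nabla\Phi\cdot\nabla)Du$ is integrated by parts on $\TT\times\mathbb{S}^2$. The other terms are bounded by $|\nabla^iu||\nabla^j\partial_xu|$ and $|\nabla^{i+1}\Phi||\nabla^{j+1}u|$ with $i+j\le s+1$ and $j\le s$. All these factors appear in \eqref{eq:good}.

Next, $V=\partial_x^sW$ solves the equation of Lemma~\ref{lem:lin} with $\tilde\omega=\omega$. All $x$-derivatives of $W$ of order $s+1$ are contained in $A_N\partial_xV$. Up to the projection, $f$ is a linear combination of the bathymetry term and of the following:
\begin{itemize}
\item products of $x$-derivatives of $h$, $u_m$ and $u$ of order at most $s$;
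\item the products $\partial_x^j\nabla\Phi\cdot\partial_x^{s-j}\nabla u$ with $1\le j\le s-1$;
\item the product $\nabla\Phi_s\cdot\nabla u$, where $\Phi_s$ is $\partial_x^s\Phi$ without its terms of order $s+1$ in $x$.
\end{itemize}
After one more $\nabla$ is applied, these still contain only factors from \eqref{eq:good} and the factors $\nabla\Phi_s$ and $\nabla^2\Phi_s$, which obey the same $L^2$ bound. So $\|f\|_0\le C(1+\|W\|_s)$, and Gronwall's inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:err}
Let $W\in L^\infty(0,T;\cH^s)$, with $\inf h>0$, solve either \eqref{eq:ref} or the SWME of an order larger than $N$. Let $W^N$ be admissible with $W^N(0)=P_NW(0)$. Then $\|W^N(t)-W(t)\|_0\le CN^{1-s}$ on $[0,T]$. The constant depends on $W$ only through $\inf h$ and $\sup_t\|W\|_s$, and is independent of $N$.
\end{lemma}
\begin{proof}
Let $\widetilde W=P_NW$, so that $\|W-\widetilde W\|_1\le CN^{1-s}$. The function $\widetilde W$ solves \eqref{eq:swme} up to the residual $P_N[\cA(\widetilde W)\partial_x\widetilde W-\cA(W)\partial_xW]$. By \eqref{eq:Phi}, the $\cH^0$ norm of this residual is at most $C\|W-\widetilde W\|_1$. Let $V=(\eta,v)=W^N-\widetilde W$, and let $\tilde\omega$ be the vertical velocity of $\widetilde W$. By \eqref{eq:A},
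\[
\big|[\cA(W^N)-\cA(\widetilde W)]\partial_x\widetilde W-(0,\tilde\omega\partial_\zeta v)\big|\le C|V| .
\]
Thus Lemma~\ref{lem:lin} applies with $\|f\|_0\le C(\|V\|_0+N^{1-s})$ and $V(0)=0$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:conv}
Let $s\ge s_0$, and let $W_0\in\cH^s$ be such that the state $W_0(x)$ is stable for every $x\in\TT$.
\begin{enumerate}
\item[(i)] For some $T>0$, the reference system \eqref{eq:ref} has a solution $W\in L^\infty(0,T;\cH^s)\cap C([0,T];\cH^{s-1})$ with $W(0)=W_0$, all of whose states are stable.
\item[(ii)] Let $W$ be such a solution on any interval $[0,T]$. There are $N_0$ and $C$ such that, for all $N\ge N_0$, the SWME with initial value $P_NW_0$ have a unique solution $W^N\in C([0,T];\cH^s)$. They are strictly hyperbolic at all its states, and
\[
\sup_{0\le t\le T}\|W^N(t)\|_s\le C,\qquad\sup_{0\le t\le T}\|W^N(t)-W(t)\|_0\le CN^{1-s}.
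\]
\end{enumerate}
In particular, if $W$ is smooth, then $W^N\to W$ faster than any power of $1/N$ in every space $C^k(\TT\times[0,1])$, uniformly on $[0,T]$.
\end{theorem}
\begin{proof}
We start with (ii). The states of $W$ form a compact set $\cK$. Choose $\varepsilon>0$ so small that, for large $N$, the bound
\begin{equation}\label{eq:boot}
\|W^N(t)-W(t)\|_{s-1}\le\varepsilon
\end{equation}
implies admissibility with $\rho=1+\sup_t\|W\|_{s-1}$. At $t=0$ the left-hand side is at most $C/N$. By Theorem~\ref{thm:sym} the system is strictly hyperbolic, so it has a unique local $H^s$ solution. This solution continues as long as its norm is bounded and its values stay in a compact subset of the region of strict hyperbolicity \cite[Chapter 2]{Majda}.

As long as \eqref{eq:boot} holds, Lemmas~\ref{lem:high} and \ref{lem:err} give both asserted estimates. By interpolation,
\[
\|W^N-W\|_{s-1}\le\|W^N-W\|_0^{1/s}\,\|W^N-W\|_s^{1-1/s}\le CN^{(1-s)/s}\le\varepsilon/2
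\]
for large $N$. Hence $W^N$ exists and satisfies \eqref{eq:boot} on all of $[0,T]$. The final assertion of the theorem follows by taking $s$ large and interpolating.

For (i), let $\cK$ be the set of states of $W_0$, and replace $W(t)$ by $W_0$ in \eqref{eq:boot}. While this bound holds and $t\le1$, Lemma~\ref{lem:high} bounds $\|W^N\|_s$, and the equation then bounds $\|\partial_tW^N\|_{s-1}$. So the bound persists up to a time $T>0$ independent of $N$. By Lemma~\ref{lem:err} and interpolation, $(W^N)$ is a Cauchy sequence in $C([0,T];\cH^{s-1})$. Its limit solves \eqref{eq:ref}, is bounded in $\cH^s$, and has its states in $\cK_\delta$.
\end{proof}

\subsection{Unstable profiles}

We now show that the stability hypothesis cannot be dropped. Monotonicity is not needed in this subsection. Let $\mathcal{U}$ be the set of $W_0\in\cH^s$ with $h_0>0$ such that $W_0(x)$ is unstable for some $x$. It is open by Hurwitz's theorem. Let $\mathcal{U}_N$ be the open set of $W_0\in\cH^s$ with $h_0>0$ such that $A_N(P_NW_0(x))$ has a non-real eigenvalue for some $x$.

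\begin{lemma}\label{lem:ell}
Every $W_0\in\mathcal{U}$ belongs to $\mathcal{U}_N$ for all large $N$.
\end{lemma}
\begin{proof}
Let $W_0(x)=(h,U)$ and $\Delta(z_0)=0$ with $z_0\notin\R$. Put $\psi=-gh(U-z_0)\int_0^\zeta(U-z_0)^{-2}$. Then $(1,\psi')$ is an eigenvector of \eqref{eq:normal} with eigenvalue $z_0$.

On $\R\times L^2(0,1)$ we have $\cA=H+K$, where $H=\operatorname{diag}(0,U)$ is self-adjoint and $K$ is compact. Since $P_NU\to U$ in $C^1$, we can write $P_N\cA(h,P_NU)P_N=H_N+K_N$, with self-adjoint $H_N\to H$ strongly and $K_N\to K$ in norm. So $F_N(z)=I+(H_N-z)^{-1}K_N$ converges in norm to $F(z)=I+(H-z)^{-1}K$, locally uniformly off the real axis. By the analytic Fredholm theorem, $F$ is invertible on a small circle around $z_0$. If infinitely many $F_N$ were invertible on the whole disc, the maximum principle would bound their inverses at $z_0$. Then $F(z_0)$ would be invertible, a contradiction.
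\end{proof}

The following theorem rests on a wave packet argument of Lax--Mizohata type; compare \cite{Metivier}.

\begin{theorem}\label{thm:div}
Let $s\ge s_0$. For every $W_0$ in a dense $G_\delta$ subset of $\mathcal{U}$ there is $N_1$ with the following property. For all $N\ge N_1$ and all $T>0$, the SWME with initial value $P_NW_0$ have no solution in $L^\infty(0,T;\cH^s)$ with $\inf h>0$.
\end{theorem}
\begin{proof}
Let $\mathcal{F}_{N,j}$ be the set of $W_0\in\cH^s$ for which the SWME of order $N$ have a solution on $[0,1/j]$ with initial value $P_NW_0$, $\|W^N\|_s\le j$ and $h\ge1/j$. It is closed by the Arzel\`a--Ascoli theorem. By Baire's theorem and Lemma~\ref{lem:ell}, it suffices to show that $\mathcal{F}_{N,j}$ contains no ball centered at a point $W_0\in\mathcal{U}_N$. Suppose that it does. Constants may now depend on $N$ and $j$.

Choose $x_0$ and $l\in\mathbb{C}^{N+2}\setminus\{0\}$ with $A_N(P_NW_0(x_0))\tr l=cl$ and $\operatorname{Im}c<0$. For a real cutoff function $\beta\ne0$ and large integers $k$, put
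\[
\Psi_k(t,x)=k^{1/4}\beta\big(\sqrt k(x-x_0)\big)e^{ik(x-ct)}\,l .
\]
Take any datum in the ball that equals $W_0$ at $x_0$, and let $W^N$ be a corresponding solution. Then $V=\partial_x^sW^N$ and $\partial_tV+\partial_x(A_N(W^N)V)$ are bounded in $L^\infty(0,1/j;L^2)$. Since $W^N$ is Lipschitz in $(t,x)$,
\[
\big\|\partial_t\Psi_k+A_N(W^N)\tr\partial_x\Psi_k\big\|_{L^2}\le C\big(\sqrt k+kt\big)e^{-k|\operatorname{Im}c|t}.
\]
Integrating the time derivative of $\int_\TT V\cdot\Psi_k$ over $[0,1/j]$, we obtain
\begin{equation}\label{eq:packet}
\Big|\int_\TT\partial_x^sW^N(0)\cdot\Psi_k(0)\dd x\Big|\le Ck^{-1/2},
\end{equation}
uniformly over all such data.

Let $V_k$ be the periodic function with $V_k(x_0)=0$ whose $s$-th derivative is $\overline{\Psi_k(0)}$ minus its mean. The $V_k$ are bounded in $H^s$. So \eqref{eq:packet} holds for the three data $W_0$, $W_0+\varepsilon\operatorname{Re}V_k$ and $W_0+\varepsilon\operatorname{Im}V_k$, with $\varepsilon>0$ small and fixed. It follows that $\int_\TT\partial_x^sV_k\cdot\Psi_k(0)\to0$. But this integral tends to $\|\beta\|_{L^2}^2|l|^2>0$.
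\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Example 1: Linear, convex and concave profiles}

A non-constant linear profile has the normalized dispersion function $\Delta(z)=1+G/(z(1-z))$ and is stable. Every profile with $U'\neq0$ and $U''\neq0$ is stable for all $h>0$ by \cite[Lemma 1]{CEGP}. This includes the logarithmic profile $U=u_*\log(1+\zeta/\zeta_0)$ of open-channel flow, with $u_*\ne0$ and $\zeta_0>0$. Theorem~\ref{thm:conv} applies to all sufficiently regular data with such profiles, of any amplitude and over any smooth bathymetry.

\subsection{Example 2: A weak shear layer}

Let $U=\varepsilon\tanh((2\zeta-1)/d)$ with $0<\varepsilon^2<gh$. For $y>0$ the value $\Delta(i\varepsilon y)$ is real. As $d\to0$ it tends to $1-gh\varepsilon^{-2}(1-y^2)/(1+y^2)^2$, which changes sign. So this monotone profile is unstable for small $d$, and it remains so as $\varepsilon\to0$ with $d$ fixed. The data of Theorem~\ref{thm:div} therefore come arbitrarily close to the lake at rest.

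\subsection{Example 3: The linearized moment model}

Take linear initial profiles with $\alpha_1\neq0$ and $\alpha_1/h$ not constant in $x$. Since $A_{211}=2/3$ and $B_{211}=-1$, the reference solution satisfies $\partial_t\alpha_2=-\frac13h\alpha_1\partial_x(\alpha_1/h)\not\equiv0$ at $t=0$. The hyperbolic linearized model of \cite{KP} omits $A_{ijk}$ and $B_{ijk}$. It gives $\partial_t\alpha_2+\partial_x(u_m\alpha_2)=0$, so $\alpha_2\equiv0$ for every $N$. For these data the linearized hierarchy does not converge to the reference solution, whereas the SWME do.

\section{Conclusions}\label{sec:concl}

For monotone velocity profiles, the behavior of the SWME at large order is decided by the dispersion function of the resolved flow. Under Teshukov's condition the original moment equations are strictly hyperbolic and converge at a spectral rate. If the dispersion function has a non-real zero, they lose hyperbolicity at every large order and generically have no regular solution. Apart from the marginal case $\Delta(c+i0)=0$, a persistent loss of hyperbolicity at a smooth monotone profile thus reflects a shear instability of the flow itself.

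The results concern regular periodic solutions without friction. They do not cover the marginal case, non-monotone profiles that are not unstable, shocks, or two horizontal dimensions. We have not optimized the regularity threshold $s_0$, and the compactness argument in Lemma~\ref{lem:pos} gives no explicit value of $N_0$. A quantitative version would tell how many moments a given flow requires.

\appendix
\section{Proof of Lemma~\ref{lem:alg}}\label{app}

The inequality $1+i\le(1+l)(1+|i-l|)$ shows that products of elements of $\cB$ with elements of $\cT$ lie in $\cB$. The matrix $\Toe(aa')-\Toe(a)\Toe(a')$ has entries $\sum_{l\ge0}a_{i+l+1}a'_{j+l+1}$ and lies in $\cC$. Since $\Toe(a)$ is symmetric, the first two claims follow.

Let $J$ be the matrix of multiplication by $2\zeta-1$. The functions $e_j/w$ with $j\ge2$ are, up to a common sign, the orthonormal Jacobi polynomials for the weight $w$. So $J$ is tridiagonal, and for $j\ge2$
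\[
J_{jj}=0,\qquad J_{j,j+1}=J_{j+1,j}=\sqrt{\frac{j^2-1}{4j^2-1}} .
\]
Thus $J-J_0\in\cB$, where $J_0=\Toe(2\zeta-1)$. By \eqref{eq:dualnorm}, multiplication by $a$ has norm at most $C\|a\|_{C^1}$. Let $T_k$ and $T_k^*$ be the Chebyshev polynomials of the first and second kind. Their recurrence gives
\[
T_k(J)-T_k(J_0)=\sum_{j=0}^{k-1}(2-\delta_{j0})\,T^*_{k-1-j}(J)\,(J-J_0)\,T_j(J_0).
\]
The outer factors have bandwidth at most $k$ and norms bounded by a power of $k$. Also, $T_k(J_0)-\Toe(T_k(2\zeta-1))$ has bounded entries and is supported in $i+j\le k$. Hence every $\cB$-seminorm of $T_k(J)-\Toe(T_k(2\zeta-1))$ grows at most polynomially in $k$. Summing the Chebyshev series of $a$ proves the claim on multiplication.

Next consider the integration $p\mapsto\int_1^\zeta p$. For $j\ge2$ and $n\ge1$, its matrix entry in row $n+1$ and column $j$ is $(n(n+1))^{-1/2}\int_0^1e_jL_n$. The integral vanishes unless $j-2\le n\le j$, and it is at most $1/2$ in absolute value. The first two rows and columns have finitely many nonzero entries. So integration belongs to $\cB$. The formula
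\[
Zp=U'p-\int_1^\zeta U''p+(1-U'(1))\,p(1)
\]
now shows that $Z$ is controlled in $\cT$ with symbol $U'$. The same argument applies to $Z^{-1}$. Finally, the numbers $\ell(e_{n+1})=G\sqrt{n(n+1)}\int_0^1L_n/U'$ decrease rapidly, so the rank-one term in \eqref{eq:Bt} is controlled in $\cC$. Hence $B=Z^{-1}\widetilde BZ$ is controlled in $\cT$ with symbol $U$.\qed

\end{document}
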